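\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lmm}{Lemma}[section]
\newtheorem{prp}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{re}{Remark}[section]

\newcommand{\la}{{\underline{\lambda}}}
\newcommand{\um}{{\underline{\mu}}}
\newcommand{\un}{{\underline{\nu}}}
\newcommand{\vac}{{\underline{\emptyset}}}
\newcommand{\bi}{{\mathbf{i}}}
\newcommand{\HH}{\mathcal{H}_{R,n}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cl}[1]{[\![#1]\!]}

\title{An elementary proof of Jacon's parametrization of the simple
modules for Ariki-Koike algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
N.~Jacon proved that the multipartitions of Foda, Leclerc, Okado, Thibon
and Welsh form a canonical basic set for Ariki-Koike algebras at roots of
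unity. We give a short proof, valid in every characteristic, which uses
no quantum groups, no crystal or canonical bases and no categorification
theorem. The number of simple modules is obtained along the way.
\end{abstract}

\section{Introduction}

Let $H$ be the Iwahori-Hecke algebra of a finite Weyl group, specialized
at a root of unity. Geck and Rouquier \cite{GR} showed that ordering the
rows of its decomposition matrix by Lusztig's $a$-function makes this
matrix unitriangular. The rows which carry the diagonal form the
\emph{canonical basic set}, and they label the simple modules.

Here we are concerned with the Ariki-Koike algebra of type $G(d,1,n)$
with parameters $v$ and $u_c=v^{v_c}$, where $v$ is a root of unity of
order $e\geq2$ and
$$0\leq v_0\leq\dots\leq v_{d-1}<e.$$
Its Schur elements define an $a$-function. The main theorem of Jacon's
paper \cite[Theorem 4.1]{J} states that, in characteristic $0$, a
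canonical basic set exists and consists of the ``FLOTW'' $d$-partitions
of \cite{FLOTW}.

The original proof combines a long combinatorial analysis with Ariki's
theorem \cite{A1}, whose proof is geometric, and with the crystal and the
canonical basis of a Fock space. The combinatorial part was reworked by
Geck and Jacon \cite{GJ}, and another proof \cite{J2} goes through
Uglov's canonical bases. Chlouveraki, Gordon and Griffeth \cite{CGG}
obtain the existence of a basic set from rational Cherednik algebras.
Bowman \cite{B} and Kerschl \cite{Ke} treat all fields by means of
Webster's diagrammatic algebras \cite{W}. As far as we know, every
identification of the basic set with the FLOTW $d$-partitions has relied
on categorification and on crystals, at least in order to count the
simple modules \cite{AM,FLOTW}.

Our aim is to give a proof which needs none of these theories. We use
the basic properties of Specht modules, the formula for the Schur
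elements, and the linear independence of formal characters. These
reduce the theorem to two statements on the number $\tau_\bi(\um)$ of
standard tableaux of shape $\um$ and residue sequence $\bi$.
\begin{itemize}
\item Each FLOTW $d$-partition is the leading term of some $\tau_\bi$
(Proposition \ref{lower}). The comparison of tableaux, which is done in
\cite{J} by an exchange procedure on $d$-compositions, comes down to two
inequalities between numbers of nodes.
\item Each non-zero linear combination of the $\tau_\bi$ involves a FLOTW
$d$-partition (Proposition \ref{upper}). This follows from a single
identity $gw=w$ in an exterior algebra, and it replaces both Ariki's
theorem and the crystal.
\end{itemize}

Several ideas come from earlier work. The use of triangular residue
sequences follows \cite{LLT} and \cite{J}. The removal of nodes in Lemma
\ref{remove} is Jacon's \cite[Lemmas 4.1--4.3]{J}; we prove it again,
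more briefly. The order $\preceq$ is that of \cite{W,B}, and Proposition
\ref{mono} is a case of \cite[Proposition 5.6]{CGG}, which builds on the
dominance argument of \cite[Proposition 5.7.15]{GJ}. That FLOTW
$d$-partitions count a basis of the highest weight module in the Fock
space goes back to Date, Jimbo, Kuniba, Miwa and Okado \cite{DJKMO}, and
so does the approach by Maya diagrams and linear relations. The operator
$g$ comes from level-rank duality \cite{F}; see \cite{Ge} for the link
with FLOTW $d$-partitions at the level of crystals. For $d=1$, it gives
the shuffle relations of Kreiman, Lakshmibai, Magyar and Weyman (see
\cite[Appendix A]{MWY}). None of the results mentioned in this paragraph
is assumed below.

Section 2 collects the facts which we need on Ariki-Koike algebras.
Section 3 compares the $a$-function with the order $\preceq$. Section 4
proves the two statements above and then the theorem.

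\section{Preliminaries}

Let $R$ be a field containing a root of unity $v$ of order $e\geq2$, and
fix integers $0\leq v_0\leq\dots\leq v_{d-1}<e$. The case considered in
\cite{J} is $R=\Q(\eta_{de})$ and $v=\eta_e$, where
$\eta_k=\exp(2i\pi/k)$. The Ariki-Koike algebra $\HH$ has generators
$T_0,\dots,T_{n-1}$, which satisfy the braid relations of type $B$ and
$$\prod_{c=0}^{d-1}(T_0-v^{v_c})=0,\qquad (T_k-v)(T_k+1)=0\quad(k\geq1).$$

\subsection{Specht modules and decomposition numbers}

Let $\Pi_n^d$ be the set of $d$-partitions
$\la=(\lambda^{(0)},\dots,\lambda^{(d-1)})$ of rank $n$. The Specht
module $S^\la$ is a specialization of the simple module of the generic
algebra labeled by $\la$ in \cite{AK}. Only its composition factors will
matter.

The algebra $\HH$ is cellular \cite{GL,DJM}. Hence it is split, its
simple modules are quotients $D^\um$ of the $S^\um$, for $\um$ in a subset
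$\Phi_n^d$ of $\Pi_n^d$, and
\begin{equation}\label{gen}
\text{each class $[D^\um]$ is a $\Z$-linear combination of the classes
$[S^\un]$}
\end{equation}
in the Grothendieck group. Put $d_{\un,\um}=[S^\un:D^\um]$ and let $P^\um$
be the projective cover of $D^\um$. By Brauer reciprocity, the image of
$P^\um$ in the Grothendieck group of the generic algebra, whose basis we
denote by $\cl{S^\un}$, is
\begin{equation}\label{brauer}
\mathbf{e}([P^\um]_p)=\sum_{\un\in\Pi_n^d}d_{\un,\um}\cl{S^\un}.
\end{equation}
In \cite{J} the index set $\Phi_n^d$ is written $\Lambda^0$, because it
consists of the Kleshchev $d$-partitions \cite{A2}. This description
serves only to name the simple modules, and plays no role in our proof.

\subsection{Residues and formal characters}

We extend the indices to all $c\in\Z$ by $v_{c+d}=v_c+e$ and
$\lambda^{(c+d)}=\lambda^{(c)}$. Then $v_c\leq v_{c+1}$ for all $c$. A
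\emph{node} is a triple $\gamma=(r,b,c)$, with row $r\geq1$, column
$b\geq1$ and component $c$ taken modulo $d$. We identify $\la$ with the
set of nodes such that $b\leq\lambda^{(c)}_r$. The \emph{residue} and the
\emph{position} of $\gamma$ are
$$b-r+v_c\pmod e\qquad\text{and}\qquad x(\gamma)=b-r+v_c-\frac{ce}{d}.$$
Together they determine the component $c$ and the diagonal $b-r$. An
\emph{$i$-node} is a node of residue $i$. Adjacent nodes have different
residues, since $e\geq2$.

For $\bi=(i_1,\dots,i_n)\in(\Z/e\Z)^n$, let $\tau_\bi(\un)$ be the number
of standard tableaux of shape $\un$ in which each entry $k$ occupies an
$i_k$-node. For an $\HH$-module $M$, the \emph{weight space} $M_\bi$ is the
simultaneous generalized eigenspace of the commuting elements
$L_k=v^{1-k}T_{k-1}\cdots T_1T_0T_1\cdots T_{k-1}$ for the eigenvalues
$v^{i_k}$. The functor $M\mapsto M_\bi$ is exact, and
$\dim S^\un_\bi=\tau_\bi(\un)$ (see \cite{AK} and
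\cite[Proposition 3.7]{JM}). Therefore
\begin{equation}\label{char}
\tau_\bi(\un)=\sum_{\um\in\Phi_n^d}d_{\un,\um}\dim D^\um_\bi .
\end{equation}

\begin{thm}[Grojnowski, Vazirani \cite{Gr,GV}]\label{indep}
The formal characters $\bi\mapsto\dim D^\um_\bi$, for $\um\in\Phi_n^d$,
are linearly independent over $\Q$.
\end{thm}

\begin{re}
This standard fact does not depend on any classification. We recall the
argument (compare \cite[Theorem 5.3.1]{Kl}). One works with simple modules
$D$ of affine Hecke algebras over the algebraic closure of $R$. Given a
non-trivial relation, choose $i$, and $u\geq1$ maximal, such that some $D$
in the relation has a weight ending in $i^u=(i,\dots,i)$. Let $\Delta D$ be
the sum of these weight spaces, a module for the parabolic subalgebra of
type $(n-u,u)$. A simple submodule of $\Delta D$ has the form
$N=D'\boxtimes L$, where $L$ is the unique simple module of weight $i^u$
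(Kato's theorem) and no weight of $D'$ ends in $i$. The character of
$\operatorname{Ind}N$ is the shuffle product of those of $D'$ and $L$, so
$\Delta\operatorname{Ind}N=N$. Hence $D$ is the unique simple quotient of
$\operatorname{Ind}N$, and $\Delta D=N$. Thus the $D'$ are pairwise distinct
and satisfy a non-trivial relation, which is impossible by induction on $n$.
\end{re}

\subsection{The $d$-partitions of Foda et al.}

\begin{df}
A $d$-partition $\la$ is \emph{FLOTW} if:
\begin{itemize}
\item[(F1)] $\lambda^{(c)}_r\geq\lambda^{(c+1)}_{r+v_{c+1}-v_c}$ for all
$c\in\Z$ and $r\geq1$;
\item[(F2)] for each $l\geq1$, some residue does not occur at the end of
any row of length $l$ of $\la$.
\end{itemize}
We write $\Lambda^1$ for the set of FLOTW $d$-partitions of rank $n$.
\end{df}

Put $\sigma(r,b,c)=(r+v_{c+1}-v_c,b,c+1)$. The map $\sigma$ preserves
columns and residues and lowers positions by $e/d$. Condition (F1) says
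that $\sigma\gamma\in\la$ implies $\gamma\in\la$.

\section{Schur elements and $a$-functions}

\subsection{The $a$-function}

As in \cite{J}, put $m^{(c)}=v_c-ce/d+se$, where the integer $s$ is large
enough to make these numbers non-negative. Note that $|m^{(c)}-m^{(j)}|<e$.
Consider the split semi-simple Ariki-Koike algebra over $\Q(\eta_d)(y)$
with parameters $\mathbf v=y^d$ and $\mathbf u_c=\eta_d^c\,y^{dm^{(c)}}$.
If $s_\la$ is its Schur element attached to $\la\in\Pi_n^d$, then
$$a(\la):=-\frac1d\operatorname{val}_y(s_\la).$$

\begin{prp}[Geck, Iancu, Malle \cite{GIM}; see \cite{BK}]\label{schur}
Let $h\geq n$ and $B^{(c)}=\{\lambda^{(c)}_r-r+h\mid1\leq r\leq h\}$. Up to
a non-zero factor which is independent of $\la\in\Pi_n^d$, the element
$s_\la$ equals
$$\prod_{0\leq c,j<d}\ \prod_{\alpha\in B^{(c)}}\ \prod_{k=1}^{\alpha}
(\mathbf v^k\mathbf u_c-\mathbf u_j)\ \Bigg/
\prod_{0\leq c\leq j<d}\
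\prod_{\substack{(\alpha,\beta)\in B^{(c)}\times B^{(j)}\\
\alpha>\beta\text{ if }c=j}}
(\mathbf v^\alpha\mathbf u_c-\mathbf v^\beta\mathbf u_j).$$
\end{prp}

\subsection{An order on $d$-partitions}

\begin{df}
Let $N_i^\la(t)$ be the number of $i$-nodes of $\la$ of position at least
$t$. For $\um$ and $\la$ of the same rank, we write $\um\preceq\la$ if
$N_i^\um(t)\leq N_i^\la(t)$ for all residues $i$ and all real $t$.
\end{df}

\begin{prp}\label{mono}
If $\um\preceq\la$ and $\um\neq\la$, then $a(\um)>a(\la)$.
\end{prp}

\begin{proof}
Take $h=n+e$ in Proposition \ref{schur}. In the numerator, the factors
which come from row $r$ and have $k\leq h-r$ do not depend on $\la$. The
others have $k=h-r+b>e$ for a node $(r,b,c)\in\la$, so each node
contributes $d\sum_jm^{(j)}$ to the valuation. Thus the valuation of the
numerator does not depend on $\la$. A factor of the denominator has
valuation $d\min(\alpha+m^{(c)},\beta+m^{(j)})$, because the $\eta_d^c$ are
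distinct.

Let $x_1\geq\dots\geq x_{dh}$ be the numbers $\lambda^{(c)}_r-r+v_c-ce/d$
with $1\leq r\leq h$ and $0\leq c<d$, and put $X_k=x_1+\dots+x_k$. The sum
$X_{dh}$ is independent of $\la$, so
$$a(\la)=\text{const}+\sum_k(k-1)x_k=\text{const}'-\sum_kX_k.$$
Define $x'_k$ and $X'_k$ in the same way for $\um$. It suffices to show
that $x'\neq x$ and that $X'_k\leq X_k$ for all $k$.

For any function $\phi$, telescoping along the rows gives
$$\sum_k\phi(x_k)=\text{const}+
\sum_{\gamma\in\la}\bigl(\phi(x(\gamma))-\phi(x(\gamma)-1)\bigr).$$
Since $\um\preceq\la$, sorting the nodes of each residue by position gives
a residue-preserving bijection $\um\to\la$ which never lowers a position.
It raises at least one position, because a $d$-partition is determined by
the number of its nodes on each diagonal of each component. Hence
$\sum\phi(x'_k)\leq\sum\phi(x_k)$ for convex $\phi$, with strict inequality
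for $\phi(z)=z^2$. In particular $x'\neq x$. Taking $\phi(z)=\max(z-x_k,0)$
gives
$$X'_k\leq kx_k+\sum_j\phi(x'_j)\leq kx_k+\sum_j\phi(x_j)=X_k.\qedhere$$
\end{proof}

\section{FLOTW $d$-partitions and decomposition numbers}

\subsection{Combinatorial properties}

\begin{lmm}\label{slide}
Assume that $\la$ satisfies {\rm(F1)}. Let $\gamma\in\la$ and
$\gamma'\notin\la$ be nodes of the same residue, in columns $b$ and
$b'\leq b$ respectively. Then $x(\gamma')<x(\gamma)$.
\end{lmm}

\begin{proof}
Sliding $\gamma'$ down its diagonal keeps it outside $\la$, so we may
assume that $b'=b$. We have $x(\gamma')-x(\gamma)=ke/d$ for an integer $k$.
If $k\geq0$, the nodes $\sigma^k\gamma'$ and $\gamma$ have the same column,
residue and position, so they are equal. Then (F1) gives $\gamma'\in\la$,
which is false.
\end{proof}

\begin{lmm}\label{remove}
Let $\la$ be a non-empty FLOTW $d$-partition. There exist a residue $i$ and
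a number $t_0$ such that:
\begin{itemize}
\item[(a)] the set $\Xi$ of removable $i$-nodes of $\la$ of position at
least $t_0$ is non-empty, and $\la^-:=\la\setminus\Xi$ is FLOTW;
\item[(b)] every $i$-node of the form $(r,\lambda^{(c)}_r+1,c)$ has position
less than $t_0$.
\end{itemize}
\end{lmm}

\begin{proof}
By (F2) we can choose $i$ such that some row of maximal length ends with
residue $i$, and no such row ends with residue $i-1$. Let $p$ be the
greatest length of a row ending with residue $i-1$, or $0$ if there is none.
Define $\Xi$ to be the set of $i$-nodes which end a row of length greater
than $p$. It is non-empty; let $t_0$ be the least position of its elements.
These nodes are removable, since otherwise the next row would have the same
length and would end with residue $i-1$.

By Lemma \ref{slide}, an $i$-node outside $\la$ in a column $\leq p+1$ has
position less than $t_0$. This gives (b). If $(r,b,c)\notin\Xi$ is a
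removable $i$-node, then $b\leq p$, and the same remark applies to
$(r+1,b+1,c)$, which has the same position. So $\Xi$ is the set described
in (a).

We check (F1) for $\la^-$. If $\sigma\gamma\in\la^-$, then $\gamma\in\la$.
Suppose that $\gamma\in\Xi$. The right neighbor of $\gamma$ is outside $\la$,
hence so is that of $\sigma\gamma$. Thus $\sigma\gamma\in\Xi$, a
contradiction.

We check (F2). No row of $\la^-$ of length greater than $p$ ends with residue
$i$. For $1\leq l\leq p$, a new row of length $l$ can appear only if $l=p$.
It then ends with residue $i-1$, which already occurs at this length in $\la$.
\end{proof}

\begin{prp}\label{lower}
For each $\la\in\Lambda^1$, there exists a sequence $\bi$ such that
$\tau_\bi(\la)>0$ and, for all $\um\in\Pi_n^d$:
\begin{itemize}
\item[(i)] $\tau_\bi(\um)\neq0$ implies $\um\preceq\la$;
\item[(ii)] $\tau_\bi(\la)$ divides $\tau_\bi(\um)$.
\end{itemize}
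\end{prp}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Take $i$, $t_0$, $\Xi$
and $\la^-$ as in Lemma \ref{remove}, and put $u=|\Xi|$. Let $\bi^-$ be a
sequence for $\la^-$, and let $\bi$ be $\bi^-$ followed by $u$ copies of $i$.
As no two $i$-nodes are adjacent,
\begin{equation}\label{rec}
\tau_\bi(\um)=u!\sum_{\Xi'}\tau_{\bi^-}(\um\setminus\Xi'),
\end{equation}
where $\Xi'$ runs over the sets of $u$ removable $i$-nodes of $\um$.

Consider a non-zero term and put $\um^-=\um\setminus\Xi'$. By induction
$\um^-\preceq\la^-$, so $N_j^\um\leq N_j^\la$ for $j\neq i$. For $t\leq t_0$,
we have
\begin{equation}\label{low}
N_i^\um(t)\leq N_i^{\um^-}(t)+u\leq N_i^{\la^-}(t)+u=N_i^\la(t).
\end{equation}
For $t\geq t_0$, let $C(t)$ be the (finite) number of all $i$-nodes $(r,1,c)$
of position at least $t$. An $i$-node of $\um$ is either in column $1$ or the
right neighbor of an $(i-1)$-node of $\um$. Hence
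$$N_i^\um(t)\leq C(t)+N_{i-1}^\um(t-1)\leq C(t)+N_{i-1}^\la(t-1)=N_i^\la(t),$$
where the last equality is Lemma \ref{remove}(b). This proves (i).

If $\um=\la$, equality holds throughout \eqref{low} for $t=t_0$. Then all the
nodes of $\Xi'$ have position at least $t_0$, so $\Xi'=\Xi$. Therefore
$\tau_\bi(\la)=u!\,\tau_{\bi^-}(\la^-)>0$, and (ii) follows from \eqref{rec} by
induction.
\end{proof}

\subsection{The number of simple modules}

We now encode $d$-partitions by their columns. A \emph{site} is a pair
$z=(k,c)\in\Z^2$, taken modulo $(e,d)$, whose \emph{position} $k-ce/d$ is at
most $n+e+1$. Its residue is $k$ modulo $e$ and its component is $c$ modulo
$d$. It is a \emph{top site} if its position exceeds $n+e$. We put
$z^+=(k,c-1)$; this raises the position by $e/d$.

For a $d$-partition $\um$ of rank $|\um|\leq n$, and for $b\geq1$ and $c\in\Z$,
put
$$k_\um(b,c)=b+v_c-(\text{length of column $b$ of }\mu^{(c)}).$$
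This is strictly increasing in $b$, and equals $b+v_c$ for $b>n$. Let $K(\um)$
be the finite set of sites of the form $(k_\um(b,c),c)$. Since $v_c-ce/d<e$, all
the columns $b\leq n+1$ give sites, and:
\begin{itemize}
\item[(K1)] $K(\um)$ contains all the top sites;
\item[(K2)] the number of its elements in each component is independent of $\um$;
\item[(K3)] the sum of the positions of its elements is a constant minus $|\um|$.
\end{itemize}

Let $V$ be the $\Q$-vector space with the sites as a basis. For a finite set
$K$ of sites, let $\omega_K\in\bigwedge V$ be the product of its elements,
ordered by component and then by position. Put $\omega_\um=\omega_{K(\um)}$.
An endomorphism $F$ of $V$ extends to a derivation $\partial F$ of $\bigwedge V$.

Let $F_i$ send $(k,c)$ to $(k-1,c)$ if $k-1\equiv i\pmod e$, and to $0$
otherwise. Adding a node to column $b$ of $\mu^{(c)}$ lowers $k=k_\um(b,c)$ by
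one. The new node has residue $k-1$, and it is addable exactly when
$(k-1,c)\notin K(\um)$. So, for $|\um|<n$, the element $\partial F_i\,\omega_\um$
is the sum of the $\omega_\un$ with $\un$ obtained from $\um$ by adding an
$i$-node. Hence
$$w_\bi:=\partial F_{i_n}\cdots\partial F_{i_1}\,\omega_\vac
=\sum_{\um\in\Pi_n^d}\tau_\bi(\um)\,\omega_\um .$$

Given a set $\Gamma$ of components, put $Uz=z^+$ if the component of $z$ is in
$\Gamma$ and $z^+$ is a site, and $Uz=0$ otherwise. As $U$ is locally nilpotent,
$g=1+U$ is invertible. We extend $g$ to an algebra automorphism of $\bigwedge V$.

\begin{lmm}\label{fixed}
For every $\Gamma$ and every $\bi$, we have $g\,w_\bi=w_\bi$.
\end{lmm}

\begin{proof}
The set $K(\vac)$ consists of the sites $(k,c)$ with $k>v_c$. Its span is stable
under $U$, because $v_{c-1}\leq v_c$. Hence $g\,\omega_\vac=\omega_\vac$.

The operators $UF_i$ and $F_iU$ agree on $z=(k,c)$ if $z^+$ is a site.
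Otherwise $F_iUz=0$, and $UF_iz$ is $0$ or the top site $(k-1,c-1)$. Thus
$gF_ig^{-1}=F_i+E$, where $E=(UF_i-F_iU)g^{-1}$ sends each site $z$ to a
combination of top sites. These differ from $z$, since $E$ lowers residues by
one. By (K1), $\partial E$ kills every $\omega_\um$. Therefore
$g\,\partial F_i\,g^{-1}$ and $\partial F_i$ agree on the span of the
$\omega_\um$, and the lemma follows from the definition of $w_\bi$.
\end{proof}

\begin{prp}\label{upper}
A non-zero $\Q$-linear combination of the functions $\tau_\bi$ on $\Pi_n^d$ does
not vanish identically on $\Lambda^1$. Consequently $|\Phi_n^d|\leq|\Lambda^1|$.
\end{prp}

\begin{proof}
Order the sites by position, breaking ties arbitrarily. Order the finite sets
of sites lexicographically: $K<K'$ if the greatest element of their symmetric
difference lies in $K'$. Let $w\neq0$ be a linear combination of the $w_\bi$.
Among the $\omega_\um$ which occur in $w$, let $\omega_\la$ be the one for which
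$K(\la)$ is least. We show that $\la$ is FLOTW. Write $k(b,c)=k_\la(b,c)$.

\medskip\noindent\emph{First condition.}
In terms of columns, (F1) says that $k(b,c)\leq k(b,c+1)$ for all $b$ and $c$.
Suppose that $k(b,c)>k(b,c+1)=:t$. Then $d\geq2$ and $b\leq n$. Let $A$ be the
set of the sites $(k,c)$ and $(k,c+1)$ with $k\leq t$. The set $K(\la)\cap A$ has
$b$ elements in component $c+1$ and $b'<b$ elements in component $c$.

Take $\Gamma=\{c+1\}$. Then $g$ preserves the span $V_A$ of $A$ and the span of
the other sites. Put $S=K(\la)\setminus A$, and write
$w=\sum_Tw_T\wedge\omega_T$, with $w_T\in\bigwedge V_A$ and $T$ disjoint from $A$.
We have $w_S\neq0$.

If $\omega_S$ occurs in $g\,\omega_T$ with $T\neq S$, then $S$ is obtained from
$T$ by replacing some sites $(k,c+1)$, with $k>t$, by the sites $(k,c)$. The
greatest of these new sites exceeds all the replaced sites and all of $A$. So any
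set $K$ with $K\setminus A=T$ satisfies $K<K(\la)$, and $w_T=0$. Comparing the
coefficients of $\omega_S$ in $gw=w$, we get $g\,w_S=w_S$.

Let $SL_2$ act in the standard way on each plane with basis $(k,c),(k,c+1)$,
where $k\leq t$. Then $g$ acts on $\bigwedge V_A$ as
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, so $w_S$ is a highest
weight vector in a finite-dimensional representation. By (K2) its weight is
$b'-b<0$, which is impossible.

\medskip\noindent\emph{Second condition.}
Suppose that every residue ends a row of length $l$. As $r$ runs over the rows of
length $l$ of $\lambda^{(c)}$, the integer $l-r+v_c$ runs over the interval
$Z_c=[k(l,c),\,k(l+1,c)-2]$. Since $Z_{c+d}=Z_c+e$, these intervals cover $\Z$.
By (F1), their endpoints are non-decreasing in $c$. So $k(l+1,c)-1$ lies in some
$Z_{c'}$ with $c'>c$, and
\begin{equation}\label{gap}
k(l,c+1)<k(l+1,c)\qquad\text{for all }c.
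\end{equation}
Let $I\subset K(\la)$ consist of the $dl$ sites $(k(b,c),c)$ with $b\leq l$. By
\eqref{gap}, the union $Y=(K(\la)\setminus I)\cup I^+$ is a disjoint union of sets
of sites, and $I^+$ consists of the $l$ least elements of $Y$ in each component.

Take for $\Gamma$ the set of all components. The coefficient of $\omega_Y$ in
$g\,\omega_\um$, for $\um\in\Pi_n^d$, is a sum of signs, one for each subset
$J\subset K(\um)$ such that $Y=(K(\um)\setminus J)\sqcup J^+$. For such a $J$,
(K3) gives $|J|=dl$, and (K2) shows that $J$ has equally many elements in
consecutive components. So $J^+$ has $l$ elements in each component.

If $J=I$, then $\um=\la$. If $J\neq I$, let $z$ be the greatest element of the
symmetric difference of $J^+$ and $I^+$. It lies in $J^+$, by the description of
$I^+$, and it exceeds every site at which $J$ and $I$ differ. The identity of
indicator functions
$$1_{K(\la)}-1_{K(\um)}=(1_{J^+}-1_{I^+})-(1_J-1_I)$$
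shows that $K(\um)<K(\la)$, so $\omega_\um$ does not occur in $w$. Thus the
coefficient of $\omega_Y$ in $gw$ is, up to sign, that of $\omega_\la$ in $w$,
which is not zero. But $\omega_Y$ does not occur in $w$, by (K3). This contradicts
Lemma \ref{fixed}, and so $\la\in\Lambda^1$.

\medskip
Finally, the $|\Phi_n^d|$ functions $\un\mapsto d_{\un,\um}$ are linearly
independent by \eqref{gen}. By \eqref{char} and Theorem \ref{indep}, they span the
same space as the $\tau_\bi$. We have just shown that restriction to $\Lambda^1$ is
injective on this space.
\end{proof}

\subsection{Principal result}

For $R=\Q(\eta_{de})$ and $v=\eta_e$, the following statement is
\cite[Theorem 4.1]{J}. For other fields it is also known, by \cite{B}.

\begin{thm}\label{main}
Let $R$ be a field, let $v\in R$ be a root of unity of order $e\geq2$, and let
$0\leq v_0\leq\dots\leq v_{d-1}<e$. Let $P^\um$, for
$\um\in\Lambda^0=\Phi_n^d$, be the indecomposable projective $\HH$-modules. There
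is a bijection $j:\Lambda^0\to\Lambda^1$ such that, for all $\um\in\Lambda^0$,
$$\mathbf{e}([P^\um]_p)=\cl{S^{j(\um)}}+
\sum_{\substack{\un\in\Pi_n^d\\ a(\un)>a(j(\um))}}d_{\un,\um}\cl{S^\un}.$$
\end{thm}

\begin{proof}
Let $\la\in\Lambda^1$ and let $\bi$ be given by Proposition \ref{lower}. The
function $\psi(M)=\dim M_\bi/\tau_\bi(\la)$ is additive on exact sequences and
non-negative. It takes integer values on the Specht modules, hence also on the
simple modules, by \eqref{gen}. Now
$$1=\psi(S^\la)=\sum_{\um\in\Phi_n^d}d_{\la,\um}\,\psi(D^\um),$$
so there is an element $\um=f(\la)$ with $d_{\la,\um}=\psi(D^\um)=1$. If
$d_{\un,\um}\neq0$, then $\psi(S^\un)>0$, and hence $\un\preceq\la$. By Proposition
\ref{mono}, either $\un=\la$ or $a(\un)>a(\la)$.

Thus $\la$ is the unique $d$-partition of least $a$-value whose Specht module has
$D^{f(\la)}$ as a composition factor. So $f:\Lambda^1\to\Phi_n^d$ is injective, and
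it is bijective by Proposition \ref{upper}. The theorem follows from \eqref{brauer},
with $j=f^{-1}$.
\end{proof}

\end{document}
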